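\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp heat kernel estimates for critical Schr\"odinger operators on nonsmooth domains: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Schr\"odinger operators with potentials of Hardy type on bounded inner uniform domains. We prove that the parabolic Harnack inequality up to the boundary and sharp two-sided heat kernel estimates hold if and only if the bottom of the spectrum in the boundary layer of width $\delta$ is at least $c\delta^{-2}$ for small $\delta$. We assume no smoothness, no subcriticality and no information on the ground state. In particular the estimates hold for $-\Delta-\frac14\dist(x,\partial\Omega)^{-2}$ on every bounded convex domain, where we also obtain the exact Gaussian exponent. The explicit estimate for this operator, proved by Filippas, Moschini and Tertikas on $C^2$ domains, is extended to all bounded $C^{1,\mathrm{Dini}}$ domains. We show that the Dini condition cannot be weakened, and we determine all bounded convex domains on which the explicit estimate is true.
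\end{abstract}

\section{Introduction and main results}

Gaussian bounds for a heat kernel are closely tied to the parabolic Harnack inequality. By the work of Grigor'yan \cite{G}, Saloff-Coste \cite{SC} and Sturm \cite{St}, both reduce to volume doubling and the Poincar\'e inequality. Under Dirichlet conditions this theory can only be applied after division by the ground state. For the Laplacian on a smooth bounded domain the sharp bounds are due to Davies \cite{D1} and Zhang \cite{Z}. They were extended to inner uniform domains by Gyrya and Saloff-Coste \cite{GS} and by Lierl and Saloff-Coste \cite{LS}, with the help of the elliptic boundary Harnack principle.

A potential of size $d^{-2}$, where $d(x)=\dist(x,\partial\Omega)$, changes the behaviour at the boundary. Filippas, Moschini and Tertikas \cite{FMT1} proved that on a bounded convex $C^2$ domain the heat kernel of the critical operator $-\Delta-1/(4d^2)$ satisfies, for small $t$,
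\begin{equation}\label{explicit}
h(t,x,y)\asymp\min\Big\{1,\sqrt{d(x)d(y)/t}\Big\}\,t^{-N/2}e^{-c|x-y|^2/t}.
\end{equation}
Here $\asymp$ stands for an upper and a lower bound up to constant factors, and $c>0$ may differ in the two bounds. They also treated the critical potential $(N-2)^2/(4|x|^2)$. In \cite{FMT2} they removed convexity and allowed general potentials, provided the ground state is known to behave like a product of powers of distances to $C^2$ submanifolds. Further critical potentials on $C^2$ domains were studied by Gkikas and Nguyen \cite{GN} and by Barbatis, Gkikas and Tertikas \cite{BGT}.

These works rest on an explicit description of the ground state, which is not available on a rough domain. On Lipschitz domains Marcus \cite{M} estimated the Green function for potentials $|V|\le Cd^{-2}$. His argument uses Ancona's theory \cite{An}, which requires weak coercivity and so excludes $V=1/(4d^2)$. For $C^{1,\gamma}$ domains, barriers for the elliptic Hardy equation were constructed by Lamberti and Pinchover \cite{LP}.

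Our aim is to replace smoothness, coercivity and knowledge of the ground state by one spectral condition, which turns out to be necessary as well as sufficient. This is Theorem \ref{main} below. We first describe the setting and the consequences for the two model operators.

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain, and let $\rho(x,y)$ be the infimum of the lengths of curves joining $x$ to $y$ in $\Omega$. We write
\[
\B(x,r)=\{y\in\Omega:\rho(x,y)<r\},\qquad \Omega_\delta=\{x\in\Omega:d(x)<\delta\},
\]
and keep $B(x,r)$ for Euclidean balls. We always assume that $\Omega$ is \emph{inner uniform}. This means that, for some $a\ge1$, any $x,y\in\Omega$ are joined by a curve $\gamma:[0,\ell]\to\Omega$, parametrized by arc length, with
\begin{equation}\label{unif}
\ell\le a\rho(x,y),\qquad d(\gamma(s))\ge a^{-1}\min\{s,\ell-s\}.
\end{equation}
Lipschitz domains, the slit disc and the von Koch snowflake are examples. The number $D=2\sup\rho$ is finite. Put $c_0=1/(12a)$. For $x\in\Omega$ and $0<r\le D$ we fix a point
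\[
x_r\in\B(x,r)\quad\text{with}\quad d(x_r)\ge c_0r,
\]
for instance $\gamma(r/12)$ for a curve \eqref{unif} from $x$ to a point $y$ with $\rho(x,y)\ge D/6$.

We consider $H=-\dv(A\nabla\,\cdot\,)-V$, where $A$ is measurable, symmetric, bounded and uniformly elliptic, and $V$ is a real potential such that
\begin{equation}\label{V}
\sup_{x\in\Omega}\ d(x)^{2p-N}\int_{B(x,d(x)/2)}|V|^p\,dy<\infty\quad\text{for some }p>N/2.
\end{equation}
This holds if $|V|\le Cd^{-2}+W$ with $W\in L^p(\Omega)$. An interior Hardy singularity is included by removing it from $\Omega$. Set
\[
Q[u]=\int_\Omega(A\nabla u\cdot\nabla u-Vu^2)\,dx,\qquad
\lambda_1(U)=\inf_{0\ne u\in C_0^\infty(U)}\frac{Q[u]}{\|u\|_2^2},
\]
and $\lambda_1=\lambda_1(\Omega)$. If $\lambda_1>-\infty$, then $Q$ is closable on $C_0^\infty(\Omega)$ (Lemma \ref{form}). We denote the domain of the closure by $\F$, and $H$ is the associated self-adjoint operator. A \emph{ground state} is a positive eigenfunction $\varphi\in\F$ with eigenvalue $\lambda_1$ and $\|\varphi\|_2=1$.

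\begin{definition}
The operator $H$ has property (HK) if $\lambda_1>-\infty$, a ground state $\varphi$ exists, and $e^{-tH}$ has a continuous kernel $h$ such that for all $x,y\in\Omega$
\begin{align}
h(t,x,y)&\asymp\frac{\varphi(x)\varphi(y)}{\varphi(x_{\sqrt t})\varphi(y_{\sqrt t})}\,t^{-N/2}e^{-c\rho(x,y)^2/t},&&0<t\le D^2,\label{small}\\
h(t,x,y)&\asymp\varphi(x)\varphi(y)e^{-\lambda_1t},&&t\ge D^2.\label{large}
\end{align}
\end{definition}

This is the form which the estimates take for the Laplacian in \cite{LS}. For the critical point singularity they hold with no further assumption on the domain.

\begin{theorem}\label{point}
Let $N\ge3$ and let $\Omega'$ be a bounded inner uniform domain containing $0$. Then $-\Delta-(N-2)^2/(4|x|^2)$ has property {\rm(HK)} on $\Omega=\Omega'\setminus\{0\}$. Moreover $\varphi(x)\asymp|x|^{(2-N)/2}\varphi_0(x)$, where $\varphi_0$ is the ground state of the Dirichlet Laplacian on $\Omega'$.
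\end{theorem}

We turn to the boundary singularity. A \emph{modulus} is a positive, concave, nondecreasing function $\omega$ on $(0,\infty)$ with $\omega(0+)=0$. A domain is $C^{1,\omega}$ if it is locally the region above the graph of a function $f$ with $|\nabla f(x')-\nabla f(y')|\le C\omega(|x'-y'|)$. It is $C^{1,\mathrm{Dini}}$ if this holds with $\int_0^1\omega(r)\,dr/r<\infty$.

\begin{theorem}\label{boundary}
Let $\Omega$ be a bounded domain which is either convex, or of class $C^{1,\omega}$ with $\omega(r)\log r\to0$ as $r\to0$. Then $-\Delta-1/(4d^2)$ has property {\rm(HK)}. So does every $H$ as above with $A\ge I$ and $V\le1/(4d^2)$.
\end{theorem}

The next theorem decides when \eqref{small} reduces to the explicit form \eqref{explicit}. If $\Omega$ is convex with $C^1$ boundary, we write $\partial\Omega$ near $\xi$ as the graph of a function $f_\xi\ge0$ over the tangent plane at $\xi$, with $f_\xi(0)=0$. For $r$ below a small radius $r_*=r_*(\Omega)$ we put
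\[
\theta_\xi(r)=\frac1r\max_{|x'|\le r}f_\xi(x').
\]

\begin{theorem}\label{dini}
Let $H=-\Delta-1/(4d^2)$.
\begin{itemize}
\item[(a)] On every bounded $C^{1,\mathrm{Dini}}$ domain, $\varphi\asymp d^{1/2}$ and \eqref{explicit} holds for $0<t\le D^2$.
\item[(b)] On a bounded convex domain, \eqref{explicit} holds for small $t$ if and only if $\partial\Omega$ is $C^1$ and
\begin{equation}\label{flat}
\sup_{\xi\in\partial\Omega}\int_0^{r_*}\theta_\xi(r)\,\frac{dr}r<\infty .
\end{equation}
\item[(c)] For every modulus $\omega$ with $\int_0^1\omega(r)\,dr/r=\infty$ there is a bounded convex $C^{1,\omega}$ domain on which \eqref{explicit} fails.
\end{itemize}
\end{theorem}

The threshold is thus the same as for the Hopf boundary lemma; see Widman \cite{W} and Apushkinskaya and Nazarov \cite{AN}.

On convex domains we can also take $c=1/4$ on both sides, at the price of a polynomial factor. This improves \eqref{explicit} even in a ball. For the Dirichlet Laplacian, bounds with the exact exponent are due to van den Berg \cite{vdB} and, on convex $C^{1,1}$ domains, to Serafin \cite{Se}.

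\begin{theorem}\label{gauss}
Let $\Omega$ be any bounded convex domain and $H=-\Delta-1/(4d^2)$. There are $C,M>0$ such that for $x,y\in\Omega$, $0<t\le D^2$ and $q=|x-y|^2/t$,
\[
C^{-1}(1+q)^{-M}e^{-q/4}\le t^{N/2}\,\frac{\varphi(x_{\sqrt t})\varphi(y_{\sqrt t})}{\varphi(x)\varphi(y)}\,h(t,x,y)\le C(1+q)^Me^{-q/4}.
\]
\end{theorem}

All four theorems depend on the following characterization, which is our main result. By a \emph{solution} in $(0,r^2)\times\B(x,r)$ we mean a weak solution $u$ of $u_t=\dv(A\nabla u)+Vu$ which satisfies the Dirichlet condition locally: $\eta u\in L^2_{loc}((0,r^2);\F)$ whenever $\eta$ is $\rho$-Lipschitz and vanishes outside $\B(x,r')$ for some $r'<r$.

\begin{theorem}[Parabolic Harnack inequality up to the boundary]\label{main}
Let $\Omega$ be a bounded inner uniform domain, and assume \eqref{V} and $\lambda_1>-\infty$. The following are equivalent.
\begin{itemize}
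\item[(i)] The layer condition holds:
\begin{equation}\label{L}
\liminf_{\delta\to0}\ \delta^2\lambda_1(\Omega_\delta)>0 .
\end{equation}
\item[(ii)] A ground state exists, and for all $x\in\Omega$, $0<r\le D$,
\begin{equation}\label{carl}
\int_{\B(x,r)}\varphi^2\,dy\le Cr^N\varphi(x_r)^2 .
\end{equation}
\item[(iii)] A ground state exists, and for all $x\in\Omega$, $0<r\le D$, every solution $u\ge0$ in $(0,r^2)\times\B(x,r)$ satisfies
\[
\operatorname*{ess\,sup}_{(r^2/4,\,r^2/2)\times\B(x,r/2)}\frac u\varphi\ \le\ C\operatorname*{ess\,inf}_{(3r^2/4,\,r^2)\times\B(x,r/2)}\frac u\varphi .
\]
\item[(iv)] $H$ has property {\rm(HK)}.
\end{itemize}
\end{theorem}

Condition \eqref{L} is not automatic (Remark \ref{example}). It is obvious in the coercive case $Q[u]\ge c\int u^2d^{-2}-C\|u\|_2^2$, so the theorem gives heat kernel estimates for all such operators. It is also monotone in $Q$. Hence, among potentials satisfying \eqref{V}, property (HK) survives any decrease of $V$ or increase of $A$, although the ground state may change completely.

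Our last result concerns the Green function $G(x,y)=\int_0^\infty h(t,x,y)\,dt$ and the potentials in a conjecture of Davies \cite{D1}. That conjecture was proved in \cite{FMT1}, where it is assumed that $\partial\Omega$ is $C^2$ and $\varphi\asymp d^{\alpha/2}$ with $\alpha\ge1$. No assumption on $\varphi$ is needed.

\begin{corollary}\label{green}
{\rm(a)} Let $\Omega$ be a bounded $C^{1,\mathrm{Dini}}$ domain, $A\ge I$, and $V=V_1+V_2$ with $-Cd^{-2}\le V_1\le1/(4d^2)$ and $V_2\in L^p(\Omega)$, $p>N/2$. Then $H$ has property {\rm(HK)}.

{\rm(b)} Whenever $H$ has property {\rm(HK)} and $\lambda_1>0$,
\[
G(x,y)\asymp\varphi(x)\varphi(y)\int_{\rho(x,y)}^D\frac{dr}{r^{N-1}\varphi(x_r)^2}.
\]
\end{corollary}

The main new step is to derive volume doubling for $\varphi^2dx$ directly from \eqref{L}, before anything is known about the boundary behaviour of $\varphi$. A related idea, that of deducing $L^2$ boundary decay of eigenfunctions from a Hardy inequality, appears in Davies \cite{D2}. Section 2 contains this step and the rest of the proof of Theorem \ref{main}. Section 3 deals with the point singularity and Section 4 with the boundary singularity.

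\section{Parabolic Harnack inequality up to the boundary on inner uniform domains}

The proof of Theorem \ref{main} uses a density result (Lemma \ref{dens}), a volume estimate (Lemma \ref{vol}) and a weighted Poincar\'e inequality (Lemma \ref{poinc}). Adding a constant to $V$ affects neither \eqref{V} nor any of (i)--(iv). In this section we therefore assume $\lambda_1=0$, so that $Q\ge0$.

Let $\mathcal C$ be the space of bounded $H^1$ functions with compact support in $\Omega$. For such functions with support in a fixed compact set, the Sobolev inequality gives $\int|V|u^2\le\eps\|\nabla u\|_2^2+C_\eps\|u\|_2^2$. In particular inequalities for $Q$ pass from $C_0^\infty$ to $\mathcal C$ by mollification. We shall use the standard localization formula: if the $\chi_j$ are Lipschitz and $\sum\chi_j^2=1$, then
\begin{equation}\label{ims}
\sum_jQ[\chi_ju]=Q[u]+\sum_j\int_\Omega u^2A\nabla\chi_j\cdot\nabla\chi_j\,dx .
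\end{equation}

\begin{lemma}\label{form}
The form $Q$ is closable and $\F\subset H^1_{loc}(\Omega)$ continuously. If \eqref{L} holds, then a ground state exists, and there are $C,\delta_0>0$ such that
\begin{equation}\label{layer}
\int_\Omega u^2dx\le C\delta^2Q[u]+C\int_{\{d\ge\delta\}}u^2dx,\qquad u\in\F,\quad0<\delta\le\delta_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta=\frac\pi2\min\{1,(d/\delta-1)_+\}$, $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$. By \eqref{ims}, for $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{ims2}
Q[\chi_1u]+Q[\chi_2u]\le Q[u]+C\delta^{-2}\int_{\{d\ge\delta\}}u^2dx .
\end{equation}
Both terms on the left are nonnegative. Since $\chi_2u$ is supported in the compact set $\{d\ge\delta\}$, we get $\|u\|^2_{H^1(\{d>2\delta\})}\le C_\delta(Q[u]+\|u\|_2^2)$.

Suppose $u_n\to0$ in $L^2$ and $(u_n)$ is Cauchy for $Q$. Then $u_n\to0$ in $H^1_{loc}$, so $Q[u_m]=\lim_nQ[u_m,u_m-u_n]$. The Schwarz inequality gives $Q[u_m]\le\limsup_nQ[u_m-u_n]\to0$. This proves the first assertion.

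Assume \eqref{L}. Since $\chi_1u$ has compact support in $\Omega_{3\delta}$, we have $Q[\chi_1u]\ge c\delta^{-2}\int_{\Omega_\delta}u^2$ for small $\delta$. Thus \eqref{ims2} implies \eqref{layer}.

Take $0\le u_n\in\mathcal C$ with $\|u_n\|_2=1$ and $Q[u_n]\to0$. A subsequence converges in $L^2_{loc}$. By \eqref{layer}, applied to $u_n-u_m$, it converges in $\F$. The limit $\varphi\ge0$ has $\|\varphi\|_2=1$ and $Q[\varphi]=0$, so $H\varphi=0$. It is continuous and positive by the interior regularity theory and Harnack inequality for potentials in $L^p_{loc}$, $p>N/2$ \cite{Ser}.
\end{proof}

From now on in this section $\varphi$ is a ground state. Condition \eqref{V} is scale invariant, so the interior Harnack constant on $B(x,d(x)/4)$ does not depend on $x$. On a curve \eqref{unif} from $y$ to $z$ we have $d\ge\min\{d(y),d(z)\}/(1+a)$. A chain of balls along the curve gives, for each $K$,
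\begin{equation}\label{chain}
\varphi(y)\le C_K\varphi(z)\qquad\text{if }\rho(y,z)\le K\min\{d(y),d(z)\}.
\end{equation}
In particular the choice of $x_r$ affects only constants.

Let $\mu=\varphi^2dx$ and $\E[f]=\int A\nabla f\cdot\nabla f\,d\mu$. Let $H^1(\mu)$ be the space of $f\in H^1_{loc}(\Omega)$ with $f,|\nabla f|\in L^2(\mu)$.

\begin{lemma}[Density]\label{dens}
$C_0^\infty(\Omega)$ is dense in $H^1(\mu)$. The map $f\mapsto\varphi f$ takes $H^1(\mu)$ onto $\F$, and $Q[\varphi f]=\E[f]$.
\end{lemma}

\begin{proof}
Multiplication by $\varphi$ is a bijection of $\mathcal C$. Testing $H\varphi=0$ with $\varphi f^2$ gives $Q[\varphi f]=\E[f]$ for $f\in\mathcal C$. Hence $\F=\varphi H^1_0(\mu)$, where $H_0^1(\mu)$ is the closure of $C_0^\infty(\Omega)$ in $H^1(\mu)$.

Since $\varphi\in\F$, we have $1\in H^1_0(\mu)$. After truncation we obtain compactly supported Lipschitz functions $0\le\eta_n\le1$ with $\eta_n\to1$ in $H^1(\mu)$. Then $\eta_nf\to f$ for each bounded $f\in H^1(\mu)$, and bounded functions are dense in $H^1(\mu)$.
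\end{proof}

\begin{lemma}[Volume estimate]\label{vol}
Condition \eqref{L} implies \eqref{carl}.
\end{lemma}

\begin{proof}
Fix $x$ and put $m(r)=\mu(\B(x,r))/(r^N\varphi(x_r)^2)$. For $D/2<r\le D$ we have $m(r)\le C$, because $\mu(\Omega)=1$ and $x_r$ lies in a fixed compact set.

Let $r\le D/2$ and $0<\eps\le\delta_0/D$. Apply \eqref{layer} with $\delta=\eps r$ to $u=\eta\varphi$, where $\eta=\min\{1,(2-\rho(x,\cdot)/r)_+\}$. By Lemma \ref{dens}, $Q[u]\le Cr^{-2}\mu(\B(x,2r))$. Therefore
\[
\mu(\B(x,r))\le C\eps^2\mu(\B(x,2r))+C\mu\big(\B(x,2r)\cap\{d\ge\eps r\}\big).
\]
By \eqref{chain}, the last term is at most $C_\eps r^N\varphi(x_r)^2$, and $\varphi(x_{2r})\le C\varphi(x_r)$. Thus
\[
m(r)\le C_1\eps^2m(2r)+C_\eps ,
\]
with $C_1$ independent of $\eps$, $x$ and $r$. Choose $\eps$ so that $C_1\eps^2\le\frac12$, and iterate until the radius exceeds $D/2$.
\end{proof}

The opposite inequality to \eqref{carl} always holds, by \eqref{chain} on $B(x_{r/2},c_0r/4)\subset\B(x,r)$. So \eqref{carl} implies
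\begin{equation}\label{doub}
\mu(\B(x,r))\asymp r^N\varphi(x_r)^2\quad(r\le D),\qquad\mu(\B(x,2r))\le C\mu(\B(x,r))\quad(r>0).
\end{equation}
The passage from here to a Poincar\'e inequality is of a known type; compare \cite{HK,GS}. We include a short proof.

\begin{lemma}[Weighted Poincar\'e inequality]\label{poinc}
Let $\varphi\in L^2(\Omega)$ be any positive continuous function satisfying \eqref{chain} and \eqref{carl}, and let $\mu=\varphi^2dx$. Put $b=c_0/(4a(1+a))$. For $f\in C^1(\Omega)$, $x\in\Omega$ and $r\le D$,
\begin{equation}\label{PI}
\int_{\B(x,r)}|f-f_0|^2d\mu\le Cr^2\int_{\B(x,5ar)}|\nabla f|^2d\mu ,
\end{equation}
where $f_0$ is the Lebesgue mean of $f$ over $B(x_r,2abr)$. Moreover, for small $\delta$,
\begin{equation}\label{PIlayer}
\int f^2d\mu\le C\delta^2\int|\nabla f|^2d\mu,\qquad f\in C_0^\infty(\Omega_\delta).
\end{equation}
\end{lemma}

\begin{proof}
Join $y\in\B(x,r)$ to $x_r$ by a curve \eqref{unif}, and set $\gamma(s)=x_r$ for $\ell\le s\le2ar$. For $s\le\ell/2$ we have $d(\gamma(s))\ge s/a$, and for $s\ge\ell/2$ we have $d(\gamma(s))\ge c_0r/(1+a)$. Hence $d(\gamma(s))\ge2bs$ on $[0,2ar]$.

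Let $g(s)$ be the Lebesgue mean of $f$ over $B(\gamma(s),bs)$. Then $g(0+)=f(y)$, $g(2ar)=f_0$, and $|g'(s)|$ is at most twice the mean of $|\nabla f|$ over the same ball. Each point $z$ of that ball has $d(z)\ge bs$ and $\rho(y,z)<2s$. By the Schwarz inequality,
\[
|f(y)-f_0|^2\le Cr\int_0^{2ar}s^{-N}\int_{\B(y,2s)\cap\{d\ge bs\}}|\nabla f(z)|^2dz\,ds .
\]
When $d(z)\ge bs$, \eqref{carl} and \eqref{chain} give $\mu(\B(z,2s))\le Cs^N\varphi(z)^2$; if $2s>D$ this is trivial. Integrating in $y$ with respect to $\mu$ and using Fubini's theorem, we obtain \eqref{PI}.

If $f\in C_0^\infty(\Omega_\delta)$ and $r=\delta/(2ab)$, then $f_0=0$ for every $x$. Integrate \eqref{PI} in $x$ with respect to Lebesgue measure. Since $|\B(y,r)|\ge cr^N$ and $|\B(y,5ar)|\le Cr^N$, this gives \eqref{PIlayer}.
\end{proof}

We shall use the theorem of Grigor'yan and Saloff-Coste in the form proved by Sturm \cite{St}; see also \cite[Chapter 2]{GS}. It is usually stated for the intrinsic metric. Passing to a comparable length metric changes only the constants, by chaining.

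\begin{theorem}\label{sturm}
Let $(X,\rho)$ be a compact length space and $\mu$ a finite doubling measure on $X$. Let $\E$ be a regular, strongly local Dirichlet form on $L^2(\mu)$ whose intrinsic metric is comparable to $\rho$. Assume that the $L^2$ Poincar\'e inequality holds on each ball of radius $r$, with constant $Cr^2$ and with the energy taken over a fixed dilate of the ball. Then nonnegative local weak solutions of the heat equation satisfy the scale invariant parabolic Harnack inequality, and there is a continuous heat kernel with
\begin{equation}\label{LY}
p(t,x,y)\asymp\frac{e^{-c\rho(x,y)^2/t}}{\sqrt{\mu(\B(x,\sqrt t))\,\mu(\B(y,\sqrt t))}},\qquad t>0 .
\end{equation}
If $\rho$ is the intrinsic metric, the upper bound holds with the numerator $(1+\rho^2/t)^Me^{-\rho^2/(4t)}$ for some $M$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{form} and \ref{vol} give (i)$\Rightarrow$(ii). Inequality \eqref{PIlayer}, extended to $f=u/\varphi$ by mollification, gives (ii)$\Rightarrow$(i).

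Whenever a ground state exists, Lemma \ref{dens} shows that $P_t=\varphi^{-1}e^{-tH}\varphi$ is the Markov semigroup of the Dirichlet form $(\E,H^1(\mu))$. Its kernel is $p=h/(\varphi\otimes\varphi)$.

(ii)$\Rightarrow$(iii), (iv). Let $X$ be the completion of $(\Omega,\rho)$, and extend $\mu$ by zero. This length space is compact, since $|\B(x,r)|\ge cr^N$ and $|\Omega|<\infty$. The form $\E$ is strongly local on $X$. It is regular, because the Lipschitz functions on $X$ are dense in $C(X)$ and, by Lemma \ref{dens}, in $H^1(\mu)$. A function has $|\nabla f|\le1$ a.e.\ exactly when it is $1$-Lipschitz for $\rho$. So the intrinsic metric is comparable to $\rho$, and equal to it when $A=I$.

By density, \eqref{PI} holds on $H^1(\mu)$. With larger constants, \eqref{doub} and \eqref{PI} extend to all centres in $X$ and, since $\B(x,D)=\Omega$, to all radii. Thus Theorem \ref{sturm} applies. If $u$ is a solution, then $u/\varphi$ is a local weak solution for $\E$ on the corresponding ball of $X$, again by Lemma \ref{dens}. This gives (iii). Inserting \eqref{doub} in \eqref{LY} gives (iv).

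(iv)$\Rightarrow$(ii). By \eqref{small} and \eqref{chain}, $p(r^2,x,y)\ge cr^{-N}\varphi(x_r)^{-2}$ for $y\in\B(x,r)$. Now use $\int p(r^2,x,y)\,d\mu(y)\le1$.

(iii)$\Rightarrow$(ii). Let $B_0=B(x_{r/4},c_0r/8)\subset\B(x,r/2)$. Take $0\le f\le1$ supported in $B_0$, equal to $1$ on $\frac12B_0$, with $|\nabla f|\le C/r$. By \eqref{chain}, $\E[f]\le Cr^{-2}\int f^2d\mu$. The spectral theorem and Jensen's inequality give $\int fP_tf\,d\mu\ge c\int f^2d\mu$ for $t\le r^2$. Hence $\operatorname{ess\,sup}_{B_0}P_tf\ge c$ for these $t$. By (iii), $P_tf\ge c$ a.e.\ on $\B(x,r/2)$ for some $t$. Therefore
\[
c\,\mu(\B(x,r/2))\le\int P_tf\,d\mu\le\mu(B_0)\le Cr^N\varphi(x_{r/2})^2 .
\]
This is \eqref{carl} for radii up to $D/2$, and the remaining radii are trivial.
\end{proof}

\begin{remark}\label{example}
Even in the unit ball, $Q\ge0$ and $|V|\le Cd^{-2}$ do not imply \eqref{L}. Let $\delta_k\to0$ so fast that the shells $S_k=\{\delta_k/k<d<k\delta_k\}$, $k\ge10$, are disjoint and close to the boundary. Choose a smooth radial $\psi>0$, equal to $1$ outside the shells, with $\psi\asymp k^2\min\{d/\delta_k,\delta_k/d\}^2$ in $S_k$. We can arrange that $\log\psi$ has bounded first and second derivatives with respect to $\log d$.

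For $A=I$ and $V=-\Delta\psi/\psi$ we then have $|V|\le Cd^{-2}$ and $Q[\eta\psi]=\int\psi^2|\nabla\eta|^2\ge0$. A cutoff $\eta$ supported in $S_k$ and equal to $1$ on $\{2\delta_k/k<d<k\delta_k/2\}$ gives $Q[\eta\psi]\le Ck/\delta_k$ and $\|\eta\psi\|_2^2\ge ck^4\delta_k$. So $(k\delta_k)^2\lambda_1(\Omega_{k\delta_k})\le C/k$.
\end{remark}

\section{The critical point singularity}

Here the layer condition follows from a known improvement of Hardy's inequality. The behaviour of the ground state is then a consequence of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{point}]
Removing the origin does not change $\rho$. To see that $\Omega$ is inner uniform, fix $R$ with $B(0,4R)\subset\Omega'$. A punctured ball is inner uniform, so it suffices to join $x$ to a point $y$ with $|y|\ge2R$. Take a curve \eqref{unif} in $\Omega'$. If it meets $\overline B(0,R)$, its length is at least $R$; let $z$ be its last point in that ball. If $|x|\ge R$, replace the part between its first such point and $z$ by an arc of $\partial B(0,R)$. If $|x|<R$, replace the part before $z$ by an arc of $\partial B(0,|x|)$ followed by a radial segment. In all cases the resulting curve satisfies \eqref{unif} in $\Omega$, with a larger constant.

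Clearly \eqref{V} holds, and $Q\ge0$ by Hardy's inequality. For small $\delta$ the set $\Omega_\delta$ is the disjoint union of $B(0,\delta)\setminus\{0\}$ and the layer $\Omega'_\delta$. On the first set $Q[u]\ge c\delta^{-2}\|u\|_2^2$, by the inequality of Brezis and V\'azquez \cite{BV}. On the second, $V$ is bounded, and \eqref{PIlayer} for $\Omega'$ with the weight $\varphi\equiv1$ gives the same bound. Hence $H$ has property (HK). The last argument also gives (HK) for the Dirichlet Laplacian on $\Omega'$.

The function $u=|x|^{(2-N)/2}$ satisfies $\Delta u+Vu=0$, and $Q[uw]=\int|x|^{2-N}|\nabla w|^2$ for $w\in\mathcal C$. A logarithmic cutoff at $0$ shows that $\eta u\in\F$ for Lipschitz $\eta$ supported near $0$. So $u$ is a stationary solution there, and Theorem \ref{main}(iii) gives $\varphi\asymp u$ near $0$.

Finally, modify $\varphi$ in $B(0,R)$ to obtain a positive smooth function $\tilde\varphi$ on $\Omega'$. Then $\tilde\varphi\in H_0^1(\Omega')$, and $W=-\Delta\tilde\varphi/\tilde\varphi$ is bounded. With $T=D^2$, estimate \eqref{large} for the Laplacian gives $\tilde\varphi=e^{T(\Delta+W)}\tilde\varphi\asymp e^{T\Delta}\tilde\varphi\asymp\varphi_0$.
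\end{proof}

\section{The critical boundary singularity}

In Subsection 4.1 we verify the layer condition and prove Theorem \ref{boundary}. Subsections 4.2 and 4.3 contain the two directions of Theorem \ref{dini}. Theorem \ref{gauss} and Corollary \ref{green} are proved in Subsections 4.4 and 4.5. Unless stated otherwise, $A=I$, $V=1/(4d^2)$, and $\Omega$ is as in Theorem \ref{boundary}.

Such a domain is Lipschitz, so $\rho(x,y)\asymp|x-y|$. Given $\xi\in\partial\Omega$, we choose coordinates in which $\xi=0$ and $\Omega$ is locally $\{x_N>f(x')\}$. We write $U_r=\Omega\cap B(0,r)$ and $s=x_N-f(x')$, so that $s\asymp d$ in $U_{r_0}$ for a small $r_0$. All constants, including $r_0$, are independent of $\xi$. In the convex case we set $\omega=0$.

\subsection{The layer condition}

For Lipschitz $w_1,w_2$ with compact support in $\Omega$, the identity $|\nabla d|=1$ gives
\begin{equation}\label{subst}
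Q[d^{1/2}w_1,d^{1/2}w_2]=\int d\,\nabla w_1\cdot\nabla w_2\,dx+\frac12\int\nabla d\cdot\nabla(w_1w_2)\,dx .
\end{equation}
Below $C^2$ regularity $\Delta d$ need not be bounded. The following lemma is a substitute for that bound.

\begin{lemma}\label{field}
There are a finite measure $\sigma\ge0$ and a vector field $Z$ with $|Z|\le C\omega(d)$ such that, for Lipschitz $w$ with compact support in $U_{r_0}$,
\[
\int\nabla d\cdot\nabla w\,dx=\int w\,d\sigma+\int Z\cdot\nabla w\,dx .
\]
In the convex case $Z=0$ and $\sigma=-\Delta d$. In the $C^{1,\omega}$ case $\sigma=0$.
\end{lemma}

\begin{proof}
If $\Omega$ is convex, the signed distance $\hat d$ (positive in $\Omega$) is concave on $\R^N$. So $-\Delta\hat d$ is a nonnegative Radon measure on $\R^N$, and we restrict it to $\Omega$.

In the other case let $\nu(x')$ be the inner unit normal at $(x',f(x'))$. Let $\Psi(x',s)=(x',f(x')+s)$. Its Jacobian matrix $J=J(x')$ has determinant $1$. The field $\beta=J^{-1}\nu=(\beta',\beta_N)$ depends only on $x'$ and has modulus of continuity $C\omega$. Let $\beta'_s$ be the mollification of $\beta'$ at scale $s$, and set
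\[
Y(x',s)=\big(\partial_s(s\beta'_s),\ \beta_N-s\dv_{x'}\beta'_s\big).
\]
Then $\dv Y=0$ in the sense of distributions. Also $|Y-\beta|\le C\omega(s)$, because $|\beta'_s-\beta'|+s|\nabla_{x',s}\beta'_s|\le C\omega(s)$. By a change of variables, $F=(JY)\circ\Psi^{-1}$ is divergence free, and $|F(x)-\nu(x')|\le C\omega(s)$.

For a.e.\ $x$, $\nabla d(x)$ is the inner normal at the nearest boundary point, which lies within $2s$ of $(x',f(x'))$. Since $\omega(Kr)\le K\omega(r)$ for $K\ge1$, the field $Z=\nabla d-F$ has the required properties.
\end{proof}

We need two inequalities in one variable. If $R<1$, $g$ is locally Lipschitz on $(0,R]$ and $g(R)=0$, then
\begin{equation}\label{oned}
\int_0^R\frac{g^2}{s\log^2s}\,ds\le4\int_0^Rs\,g'^2ds,\qquad\int_0^Rg^2ds\le R\int_0^Rs\,g'^2ds .
\end{equation}
The first is Hardy's inequality in the variable $-\log s$. The second follows from $g(s)^2\le\log(R/s)\int_0^R\tau g'(\tau)^2d\tau$.

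\begin{proof}[Proof of Theorem \ref{boundary}]
Put $\kappa(r)=\sup_{s\le r}\omega(s)^2\log^2s$, which tends to $0$ with $r$, and
\[
E[w]=\int d\,|\nabla w|^2dx+\frac12\int w^2d\sigma .
\]
Let $w$ be Lipschitz with compact support in $U_{r_0}$. The first inequality in \eqref{oned}, used on vertical lines, gives
\begin{equation}\label{Zbound}
\int\frac{|Z|^2}d\,w^2dx\le C\kappa(Cr_0)\int d\,|\nabla w|^2dx\le\frac14\int d\,|\nabla w|^2dx ,
\end{equation}
once $r_0$ is small enough. By \eqref{subst} and Lemma \ref{field}, $Q[d^{1/2}w]=E[w]+\int wZ\cdot\nabla w$. Hence
\begin{equation}\label{equiv}
\tfrac12E[w]\le Q[d^{1/2}w]\le\tfrac32E[w].
\end{equation}
If $w$ is also supported in $\Omega_\delta$, the second inequality in \eqref{oned} gives
\begin{equation}\label{w2}
\int w^2dx\le C\delta E[w].
\end{equation}
Thus $Q[u]\ge0$ for $u$ supported in $U_{r_0}$, and $Q[u]\ge c\delta^{-2}\|u\|_2^2$ for $u$ supported in $U_{r_0}\cap\Omega_\delta$.

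Now use \eqref{ims} with finitely many $\chi_j$, one compactly supported in $\Omega$ and the others in balls $B(\xi_j,r_0)$. We get $\lambda_1>-\infty$, and $\lambda_1(\Omega_\delta)\ge c\delta^{-2}-C$ for small $\delta$. Both bounds persist when $Q$ is increased, so Theorem \ref{main} applies.
\end{proof}

\subsection{Boundary behaviour of the ground state}

We compare $\varphi$ with $d^{1/2}$ by following two weighted means of their ratio as the scale decreases. The quadratic one is a variant of the height function in Almgren's frequency formula. The errors are measured by
\[
\eps_\xi(r)=r^2+\omega(r)+\int_0^r\omega(s)^2\frac{ds}s+\frac{\sigma(U_r)}{r^{N-1}}+\frac1r\operatorname*{ess\,sup}_{U_r}|x\cdot\nabla d-d| .
\]

\begin{proposition}\label{means}
If $\sup_\xi\int_0^{r_0}\eps_\xi(r)\,dr/r<\infty$, then $\varphi\asymp d^{1/2}$ in $\Omega$.
\end{proposition}

Before proving this we show how it is used.

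\begin{proof}[Proof of Theorem \ref{dini}(a) and of sufficiency in (b)]
We first note that, under (HK), estimate \eqref{explicit} is equivalent to $\varphi\asymp d^{1/2}$. If \eqref{explicit} holds, compare it with \eqref{small} for fixed $t$ and $y$. Conversely, let $\varphi\asymp d^{1/2}$. Since $d(x_r)\asymp d(x)+r$, the square of the quotient in \eqref{small} is comparable to $\min\{1,d(x)/\sqrt t\}\min\{1,d(y)/\sqrt t\}$. This differs from $\min\{1,d(x)d(y)/t\}$ by a factor at most $1+|x-y|/\sqrt t$, which the exponential absorbs.

Let $\omega$ be a Dini modulus. Then $\omega(r)\log(1/r)\le2\int_r^{\sqrt r}\omega\,ds/s\to0$, so Theorem \ref{boundary} applies. Also $\int_0^r\omega^2ds/s\le C\omega(r)$. For a.e.\ $x\in U_r$, with nearest boundary point $\bar x$, we have $x\cdot\nabla d-d=\bar x\cdot\nu(\bar x')$. This is $O(r\omega(r))$, since $|\bar x|\le2r$. Hence $\eps_\xi(r)\le r^2+C\omega(r)$, and Proposition \ref{means} proves (a).

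Let $\Omega$ be convex and $C^1$. Take $\{x_N=0\}$ to be the tangent plane at $\xi$, and write $\theta=\theta_\xi$. By convexity $\theta$ is nondecreasing. The function $g=x_N-\hat d$ is convex and nonnegative. In $B(0,r)$ we have $g\le2r\theta(2r)$, because $d(x)\ge x_N-\bar x_N$ inside $\Omega$ and $\hat d(x)\ge x_N-f_\xi(x')$ outside. Convexity then gives $|\nabla g|\le4\theta(4r)$ in $B(0,r)$. Testing $\Delta g$ with a cutoff gives $\sigma(U_r)\le Cr^{N-1}\theta(4r)$. Finally, $x\cdot\nabla d-d=g-x\cdot\nabla g$. Thus $\eps_\xi(r)\le r^2+C\theta(4r)$, and \eqref{flat} allows us to apply Proposition \ref{means}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{means}]
The function $v=d^{-1/2}\varphi$ is locally Lipschitz in $\Omega$. Fix $\xi=0$, and write $\eps=\eps_\xi$ and $v_r=v(re_N/2)$. Throughout, $r$ is small compared with $r_0$.

\emph{Step 1: test functions.} Let $\mathcal V$ be the completion, in the norm $E^{1/2}$, of the Lipschitz functions with compact support in $U_{r_0}$. By \eqref{equiv} and \eqref{w2}, $d^{1/2}\mathcal V$ is a closed subspace of $\F$. There is no ambiguity about limits in $L^2(\sigma)$, since in the convex case $\int w^2d\sigma=2\int w\nabla d\cdot\nabla w\le\|w\|_{H^1}^2$ for compactly supported $w$.

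Let $\eta$ be Lipschitz with compact support in $B(0,r_0)$; it need not vanish on $\partial\Omega$. Then $\eta v\in\mathcal V$, as the limit of $\eta_n\eta v$ with $\eta_n$ from the proof of Lemma \ref{dens}. Also $\eta\in\mathcal V$. To see this, multiply $\eta$ by the logarithmic cutoff $\chi_k$ of \cite{FMT1}, which is $0$ for $d\le k^{-2}$, $1$ for $d\ge k^{-1}$, and affine in $\log d$ in between. We have $\int d\,|\nabla\chi_k|^2\le C/\log k$, and $\sigma$ is finite.

By \eqref{subst} and Lemma \ref{field}, the equation $H\varphi=\lambda_1\varphi$ reads
\begin{equation}\label{eqv}
\int d\,\nabla v\cdot\nabla w\,dx+\frac12\int vw\,d\sigma+\frac12\int Z\cdot\nabla(vw)\,dx=\lambda_1\int d\,vw\,dx
\end{equation}
for Lipschitz $w$ with compact support in $U_{r_0}$. By \eqref{Zbound} and \eqref{w2}, each term passes to the limit along the above approximations. So \eqref{eqv} holds for $w=\eta$ and $w=\eta v$. By \eqref{w2} we also have $d\,(\eta v)^j\in W_0^{1,1}(U_{r_0})$ for $j=1,2$. Hence $d\,v^j$, extended by zero, belongs to $W^{1,1}_{loc}(B(0,r_0))$.

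\emph{Step 2: bounds at a single scale.} Put $\psi_r=(1-|x|^2/r^2)_+$ and $\zeta_r=\psi_r^2$, and define
\begin{gather*}
m_j(r)=r^{-N-1}\int_\Omega d\,v^j\psi_r\,dx\qquad(j=1,2),\\
e(r)=\frac{r^{1-N}}{m_2(r)}\Big(\int d\,|\nabla v|^2\zeta_r\,dx+\frac12\int v^2\zeta_r\,d\sigma\Big).
\end{gather*}
By Theorems \ref{boundary} and \ref{main}, $\int_{U_{2r}}\varphi^2\le Cr^{N+1}v_r^2$. Together with the Schwarz inequality and \eqref{chain}, this gives
\begin{equation}\label{mj}
m_j(r)\asymp v_r^j,\qquad v_{2r}\asymp v_r .
\end{equation}
Let $\eta=1$ on $B(0,r)$, $\eta=0$ outside $B(0,2r)$, and $|\nabla\eta|\le1/r$. Then
\[
E[\eta v]\le2Q[\eta\varphi]=2\int\varphi^2(|\nabla\eta|^2+\lambda_1\eta^2)\,dx\le Cr^{N-1}v_r^2 .
\]
Using also \eqref{w2} and the Schwarz inequality, we find
\begin{equation}\label{apriori}
e(r)\le C,\qquad\int_{U_r}v^jdx\le Cr^Nv_r^j\quad(j=1,2).
\end{equation}

We need a refinement of \eqref{Zbound}. Choose constants $k,K\ge2$ such that
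\[
U_r\subset\{|x'|<r,\ 0<s<kr\},\qquad\{|x'|<r,\ 0<s<2kr\}\subset U_{Kr/2}.
\]
Let $g(s)=v(x',f(x')+s)$ and $kr<R<2kr$. Applying \eqref{oned} to $g-g(R)$, we get
\[
\int_0^{kr}\frac{\omega^2}s\,g^2ds\le8\kappa(2kr)\int_0^{2kr}s\,g'^2ds+2g(R)^2\int_0^{kr}\frac{\omega^2}s\,ds .
\]
The last integral is at most $k^2\eps(r)$. Average in $R$, integrate over $|x'|<r$, and use \eqref{mj} and \eqref{apriori}. The result is
\begin{equation}\label{refined}
\int_{U_r}\frac{|Z|^2}d\,v^2dx\le Cr^{N-1}m_2(r)\big(\kappa(2kr)\,e(Kr)+\eps(r)\big).
\end{equation}
Direct integration also gives $\int_{U_r}|Z|^2d^{-1}dx\le Cr^{N-1}\eps(r)$.

\emph{Step 3: differential inequalities.} Since $x\psi_r=-\frac{r^2}4\nabla\zeta_r$, differentiation after the substitution $x=rz$ yields
\[
r^Nm_j'(r)=r^{-2}\int(x\cdot\nabla d-d)v^j\psi_r\,dx-\frac14\int d\,\nabla(v^j)\cdot\nabla\zeta_r\,dx .
\]
We evaluate the last integral from \eqref{eqv} with $w=v^{j-1}\zeta_r$. By \eqref{apriori}, the terms containing $x\cdot\nabla d-d$, $Z\cdot\nabla\zeta_r$ or $\lambda_1$ are $O(\eps r^{N-1}m_j)$. Thus
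\begin{align*}
r^Nm_1'&=\frac18\int v\zeta_r\,d\sigma+\frac18\int\zeta_rZ\cdot\nabla v\,dx+O(\eps r^{N-1}m_1),\\
r^Nm_2'&=\frac12\,r^{N-1}m_2\,e+\frac12\int\zeta_rvZ\cdot\nabla v\,dx+O(\eps r^{N-1}m_2).
\end{align*}
In the first line we apply the Schwarz inequality to both integrals. In the second we use $|vZ\cdot\nabla v|\le\frac12d|\nabla v|^2+\frac12|Z|^2v^2/d$ and \eqref{refined}. For $r\le r_1$, with $r_1$ small and independent of $\xi$, we obtain
\begin{align}
\frac{r|m_1'|}{m_1}&\le C\sqrt{\eps e}+C\eps\le\frac1{16}e(r)+C\eps(r),\label{m1}\\
\frac{rm_2'}{m_2}&\ge\frac14e(r)-\frac1{16}e(Kr)-C\eps(r).\notag
\end{align}

\emph{Step 4: conclusion.} It follows that
\[
r\Big(\log\frac{m_2}{m_1^2}\Big)'\ge\frac18e(r)-\frac1{16}e(Kr)-C\eps(r).
\]
Integrate over $(\tau,r_1)$ against $dr/r$. The left side stays bounded, because $m_2\asymp m_1^2$ by \eqref{mj}. Since $e$ is bounded, $\int_\tau^{r_1}e(Kr)\,dr/r\le\int_\tau^{r_1}e(r)\,dr/r+C$. Letting $\tau\to0$, we get $\int_0^{r_1}e(r)\,dr/r\le C$.

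Now \eqref{m1} gives $m_1(r)\asymp m_1(r_1)$. Hence $v_r\asymp1$ for all $r\le r_1$, uniformly in $\xi$. If $d(x)\le r_1$, take $\xi$ nearest to $x$ and $r=d(x)$; then $v(x)\asymp v_r$ by \eqref{chain}. On the compact set $\{d\ge r_1\}$ there is nothing to prove.
\end{proof}

\subsection{Necessity of the Dini condition}

\begin{proof}[Proof of necessity in Theorem \ref{dini}(b), and of (c)]
Let $\Omega$ be convex and let \eqref{explicit} hold, so that $\varphi\asymp d^{1/2}$. By \eqref{subst}, $\lambda_1\ge0$ and
\[
\Big(-\Delta-\frac1{4d^2}+1\Big)d^{1/2}\ge\frac12d^{-1/2}\sigma .
\]
Let $G$ be the Green function of $H+1$. It is the increasing limit of the Green functions of a smooth exhaustion of $\Omega$. The maximum principle on these subdomains gives
\[
d(x)^{1/2}\ge\frac12\int G(x,y)\,d(y)^{-1/2}\,\sigma(dy).
\]
By Corollary \ref{green}(b), whose proof uses only Section 2,
\[
G(x,y)\ge c\,\frac{\sqrt{d(x)d(y)}\;|x-y|^{2-N}}{d(x)+|x-y|}.
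\]
Divide by $d(x)^{1/2}$ and let $x\to\xi=0$. Fatou's lemma gives $\int|y|^{1-N}\sigma(dy)\le C$, uniformly in $\xi$. Consequently
\begin{equation}\label{pot}
\int_0^\infty\frac{\sigma(U_r)}{r^{N-1}}\,\frac{dr}r\le C,\qquad\lim_{r\to0}\frac{\sigma(U_r)}{r^{N-1}}=0 .
\end{equation}

As $r\to0$, the functions $d(rx)/r$ converge, locally uniformly in the open tangent cone of $\Omega$ at $\xi$, to the distance from the boundary of that cone. This limit is concave, and it is harmonic by \eqref{pot}. So it is affine, and the cone is a half-space. As this holds at every $\xi$, the boundary is $C^1$. In particular $\theta_\xi(r)\to0$ uniformly in $\xi$.

Take tangent coordinates at $\xi$ again, and let $z=re_N$ with $r$ small. Since $f_\xi(x')\le\theta(r)|x'|$ for $|x'|\le r$,
\[
d(z)\ge r(1+\theta(r)^2)^{-1/2}\ge r-\tfrac12r\theta(r)^2 .
\]
The function $g(y)=2d(z)-d(z+y)-d(z-y)$ is convex and nonnegative for $|y|\le r/2$, and $g(0)=0$. For $y=(y',0)$ we have $d(z\pm y)\le r-f_\xi(\pm y')$. Therefore
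\[
\max_{|y|\le r/4}g\ge\frac r4\theta(r/4)-r\theta(r)^2 .
\]
Let $\bar g(\tau)$ be the mean of $g$ on $\{|y|=\tau\}$. Convexity gives $\bar g(r/4)\le\frac12\bar g(r/2)$, and the divergence theorem gives $\bar g'(\tau)=c_N\tau^{1-N}\sigma(B(z,\tau))$ for a.e.\ $\tau$. Since $g$ is nonnegative and subharmonic,
\[
\max_{|y|\le r/4}g\le C\bar g(r/2)\le2C\big(\bar g(r/2)-\bar g(r/4)\big)\le C'r^{2-N}\sigma(U_{2r}).
\]
Choose $r_1$ so that $\theta_\xi(r_1)\le\frac18$ for all $\xi$. The last two displays give
\[
\theta(r/4)\le\tfrac12\theta(r)+Cr^{1-N}\sigma(U_{2r}),\qquad r\le r_1 .
\]
Integrate over $(\tau,r_1)$ against $dr/r$, absorb the first term on the right, and let $\tau\to0$. By \eqref{pot} we obtain \eqref{flat}.

For (c), take the graph of $f(x')=\int_0^{|x'|}\omega(s)\,ds$ over $|x'|\le1$. Close it with the upper part of the sphere tangent to it along $|x'|=1$. This surface bounds a convex domain. The domain is $C^{1,\omega}$, because $\nabla f=\omega(|x'|)x'/|x'|$ has modulus of continuity at most $3\omega$. By concavity of $\omega$ we have $\theta_0(r)\ge\omega(r)/2$, so \eqref{flat} fails.
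\end{proof}

\subsection{The exact Gaussian exponent}

\begin{proof}[Proof of Theorem \ref{gauss}]
The intrinsic metric is now $|x-y|$. The upper bound therefore follows from the last assertion of Theorem \ref{sturm} and \eqref{doub}.

For the lower bound we start from an interior estimate of the type proved in \cite{vdB}. If $d(z),d(z')\ge c_0\sqrt\tau/2$, then
\begin{equation}\label{tube}
h(\tau,z,z')\ge c\,\tau^{-N/2}e^{-|z-z'|^2/(4\tau)} .
\end{equation}
Indeed, $V\ge0$, so $h$ dominates the Dirichlet heat kernel of $\Omega$. The latter is the Gauss kernel times the probability that the Brownian bridge from $z$ to $z'$ stays in $\Omega$. By concavity, $d\ge c_0\sqrt\tau/2$ on the segment $[z,z']$. The probability that the bridge stays within $c_0\sqrt\tau/2$ of uniform motion along this segment is a positive constant, independent of $\tau$, $z$ and $z'$.

Let $n\ge1$ be the least integer with $2^n\ge q$. Put $\tau_0=2^{-n}t$ and $\mathbf v=(y-x)/t$, so that $|\mathbf v|^2\tau_0\le1$. With $k=2n-1$, define times $t_1<\dots<t_k$ by
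\[
t_j=2^{j-1}\tau_0,\qquad t_{2n-j}=t-t_j\qquad(1\le j\le n).
\]
Let $r_j^2=\min\{t_j,t-t_j\}$ and, for $1\le j<k$, $\tau_j=t_{j+1}-t_j$. Then $\{r_j^2,r_{j+1}^2\}=\{\tau_j,2\tau_j\}$. Let $p_j=x+t_j\mathbf v\in\Omega$, and let $B_j$ be the ball with centre $(p_j)_{r_j}$ and radius $c_0r_j/2$.

For $z_j\in B_j$ write $z_j=p_j+b_j$, so that $|b_j|\le2r_j$. Estimate \eqref{tube} applies to each triple $(\tau_j,z_j,z_{j+1})$. In the sum of the exponents the cross terms telescope:
\[
\sum_{j=1}^{k-1}\frac{|z_{j+1}-z_j|^2}{\tau_j}
=|\mathbf v|^2\sum_{j=1}^{k-1}\tau_j+2\mathbf v\cdot(b_k-b_1)+\sum_{j=1}^{k-1}\frac{|b_{j+1}-b_j|^2}{\tau_j}\le q+Cn .
\]
For the first step we have $|x-z_1|\le3\sqrt{\tau_0}$. By \eqref{small} and repeated use of \eqref{chain},
\[
h(\tau_0,x,z_1)\ge c\,\tau_0^{-N/2}\frac{\varphi(x)}{\varphi(x_{\sqrt{\tau_0}})}\ge c^n\tau_0^{-N/2}\frac{\varphi(x)}{\varphi(x_{\sqrt t})}.
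\]
The same bound holds for $h(\tau_0,z_k,y)$, with $y$ in place of $x$. Now use the semigroup property, integrating only over $B_1\times\dots\times B_k$. Since $|B_j|\ge c\tau_j^{N/2}$ for $j<k$ and $|B_k|\ge c\tau_0^{N/2}$, we get
\[
h(t,x,y)\ge c^n\tau_0^{-N/2}\frac{\varphi(x)\varphi(y)}{\varphi(x_{\sqrt t})\varphi(y_{\sqrt t})}\,e^{-q/4}.
\]
The theorem follows, because $\tau_0\le t$ and $2^n\le2(1+q)$.
\end{proof}

\subsection{General potentials and the Green function}

\begin{proof}[Proof of Corollary \ref{green}]
(a) Let $H_0=-\Delta-1/(4d^2)$, with form $Q_0$. Theorem \ref{dini}(a) gives $\|e^{-tH_0}\|_{2\to\infty}\le Ce^{Ct}t^{-N/4}$. By interpolation, with $p^*=2p/(p-1)$,
\[
\|e^{-tH_0}\|_{2\to p^*}\le Ce^{Ct}t^{-N/(4p)} .
\]
Since $N/(4p)<1/2$, integration against $t^{-1/2}e^{-\lambda t}$ shows that $\|(H_0+\lambda)^{-1/2}\|_{2\to p^*}\to0$ as $\lambda\to\infty$. H\"older's inequality now gives $\int|V_2|u^2\le\frac12Q_0[u]+C\|u\|_2^2$. Hence $Q[u]\ge\frac12Q_0[u]-C\|u\|_2^2$. So $Q$ is bounded below and inherits \eqref{L} from $Q_0$, and Theorem \ref{main} applies.

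(b) Write $\rho=\rho(x,y)$, and recall that $\rho\le D/2$. By doubling, the denominator in \eqref{LY} may be replaced by $\mu(\B(x,\sqrt t))$, after changing the constants. Thus
\[
\frac{G(x,y)}{\varphi(x)\varphi(y)}\asymp\int_0^\infty\frac{e^{-\lambda_1t-c\rho^2/t}}{\mu(\B(x,\sqrt t))}\,dt .
\]
By \eqref{doub}, the range $\rho^2<t<D^2$ gives the stated integral, with $r=\sqrt t$. The range $t<\rho^2$ contributes at most $C\rho^2/\mu(\B(x,\rho))$, again by doubling, and this is dominated by the part $\rho<r<2\rho$. The range $t>D^2$ contributes at most a constant, which is dominated by the part $D/2<r<D$.
\end{proof}

\end{document}
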